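\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Non-minimal Willmore discs and a sharp threshold\\ for the free boundary Willmore flow in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundary Willmore problem in the unit ball away from minimal surfaces. The uniqueness theorems for minimal discs and annuli fail for Willmore surfaces: for every $k\geq2$ we find an explicit embedded free boundary Willmore disc in $B^4$ with energy $2\pi(\sqrt k-1)^2$, and we find a non-minimal embedded annulus in $B^3$. Among discs with the same symmetry, the explicit disc marks the exact threshold for the flow. Below its energy, the length of the initial boundary curve decides whether the flow converges to a flat disc or becomes singular. Singularities occur both in finite and in infinite time, starting from embedded discs of arbitrarily small energy.
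\end{abstract}

\section{Introduction and main results}

For an immersion $f\colon\Sigma\to\R^n$ of a compact surface with mean curvature vector $\vec H=\Delta_gf$, the \emph{Willmore energy} and its $L^2$-gradient are
\[
\W(f)=\frac14\int_\Sigma|\vec H|^2\dd\mu,\qquad
\nabla\W(f)=\frac12\big(\Delta^\perp\vec H+\langle A^0_{ij},\vec H\rangle (A^0)^{ij}\big).
\]
Here $A^0$ is the trace-free part of the second fundamental form $A$. Let $\eta$ be the outer conormal and $L(f)$ the length of the boundary. We consider immersions that meet the boundary of the unit ball $B^n$ orthogonally from the inside,
\begin{equation}\label{eq:orth}
|f|=1\quad\text{and}\quad\partial_\eta f=f\qquad\text{on }\partial\Sigma .
\end{equation}
The velocity $\varphi$ of a variation within this class satisfies $\langle\varphi,\partial_\eta f\rangle=0$ and $\nabla^\perp_\eta\varphi^\perp=\varphi^\perp$ on $\partial\Sigma$. Integration by parts therefore gives
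\begin{equation}\label{eq:firstvar}
\delta\W(f)\varphi=\int_\Sigma\langle\nabla\W(f),\varphi\rangle\dd\mu+\frac12\int_{\partial\Sigma}\langle\vec H-\nabla_\eta^\perp\vec H,\varphi\rangle\dd s,
\end{equation}
cf.\ \cite{AK}, and the natural boundary condition is
\begin{equation}\label{eq:nat}
\nabla_\eta^\perp\vec H=\vec H\qquad\text{on }\partial\Sigma .
\end{equation}
A \emph{free boundary Willmore immersion} satisfies \eqref{eq:orth}, \eqref{eq:nat} and $\nabla\W(f)=0$. The \emph{free boundary Willmore flow} is
\begin{equation}\label{eq:flow}
(\partial_tf)^\perp=-2\nabla\W(f),\qquad f(t)\text{ satisfies \eqref{eq:orth} and \eqref{eq:nat}},\qquad f(0)=f_0 .
\end{equation}

For closed surfaces, Kuwert and Sch\"atzle proved convergence of the Willmore flow at small energy \cite{KS01}, and then for spheres in $\R^3$ with $\W\le8\pi$ \cite{KS04}. This bound is optimal \cite{Blatt}. The same threshold holds for tori of revolution \cite{DMSS}, and the Dirichlet problem is studied in \cite{Schlierf,BS}. With a free boundary, the available results are perturbative. Metsch \cite{Metsch} treated the area-preserving flow of small half-spheres. Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite{DRSS} proved a \L ojasiewicz--Simon inequality in $\R^3$. They deduced that a free boundary Willmore immersion close to a minimal one is minimal, and that the flow converges if it starts close to a local minimizer.

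This leaves two global questions for the ball. Do the rigidity theorems for minimal surfaces extend to Willmore surfaces? And which energy bound, if any, forces the flow to converge? We answer the first in the negative. We answer the second completely for discs in a family of symmetry classes in $\R^4$.

\subsection{Non-minimal Willmore surfaces with free boundary}

Every free boundary minimal disc in $B^n$ is flat. This is due to Nitsche \cite{Nitsche} for $n=3$ and to Fraser--Schoen \cite{FS} in general. Recently, Chodosh--Gianocca \cite{CG} and Parise--Zhu \cite{PZ} proved that the critical catenoid is the only embedded free boundary minimal annulus in $B^3$. Let $D\subset\C$ be the closed unit disc, identify $\R^4=\C^2$, and put
\[
W_k:=2\pi(\sqrt k-1)^2 .
\]

\begin{theorem}\label{thm:examples}
\begin{enumerate}[(i)]
\item Let $k\geq2$ be an integer, $P=\sqrt k+1$ and $M=\sqrt k-1$. Then
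\[
f_k(z)=\frac{\sqrt{k+1}}{P^2+M^2|z|^{2k+2}}\Big((P+M|z|^{2k})\,z,\ (P-M|z|^2)\,z^k\Big),\qquad z\in D,
\]
is a properly embedded free boundary Willmore disc in $B^4$. It has $\W(f_k)=W_k$ and $L(f_k)=2\pi\sqrt k$.
\item There is a properly embedded free boundary Willmore annulus in $B^3$ which is not minimal.
\end{enumerate}
\end{theorem}

The disc $f_k$ lies in the class $\A_k$ of smooth immersions $f\colon D\to\C^2$ which satisfy \eqref{eq:orth} and are \emph{equivariant}, meaning that
\begin{equation}\label{eq:equiv}
f(re^{i\theta})=\big(x(r)e^{i\theta},\,y(r)e^{ik\theta}\big)\qquad\text{with real functions }x,y .
\end{equation}
Every $f\in\A_k$ has $2\pi\le L(f)\le2\pi k$. We call two such discs \emph{congruent} if they differ by a reparametrization and by changes of sign of $x$ and $y$. In this class there is a sharp quantitative form of Nitsche's theorem, and all critical points can be listed.

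\begin{theorem}\label{thm:ineq}
Let $k\ge2$. Every $f\in\A_k$ satisfies
\begin{equation}\label{eq:ineq}
\W(f)\ \geq\ \frac{(L-2\pi)(2\pi k-L)}{L},\qquad L=L(f).
\end{equation}
For each $L\in[2\pi,2\pi k)$, equality holds for exactly one disc up to congruence. The only free boundary Willmore immersions in $\A_k$ are, up to congruence, the flat disc $z\mapsto(z,0)$ and $f_k$.
\end{theorem}

The right-hand side of \eqref{eq:ineq} attains its maximum $W_k$ at $L=2\pi\sqrt k$. Thus $f_k$ is a mountain pass between the flat disc and the branched disc $z\mapsto(0,z^k)$.

\subsection{The free boundary Willmore flow below the threshold}

If $f_0\in\A_k$ satisfies \eqref{eq:nat}, then \eqref{eq:flow} has a maximal solution in $\A_k$ on an interval $[0,T)$, unique up to reparametrization; see Lemma~\ref{lem:local}. Our main result determines its fate up to and including the energy of $f_k$.

\begin{theorem}\label{thm:threshold}
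Let $k\geq2$, and let $f_0\in\A_k$ satisfy \eqref{eq:nat} and $\W(f_0)\le W_k$.
\begin{enumerate}[(i)]
\item If $L(f_0)<2\pi\sqrt k$, then $T=\infty$ and $f(t)$ is embedded for $t>0$. After reparametrization, $f(t)$ converges smoothly to a flat disc as $t\to\infty$.
\item If $L(f_0)=2\pi\sqrt k$, then $f_0$ is congruent to $f_k$ and the flow is stationary.
\item If $L(f_0)>2\pi\sqrt k$, then the curvature is unbounded on $[0,T)$. There are $t_j\to T$ and $R_j\to0$ such that, after reparametrization, $R_j^{-1}f(t_j)$ converges locally smoothly to a complex curve $\{(z,bz^k)\mid z\in\C\}$ with $b\neq0$.
\end{enumerate}
Every $C^\infty$-neighborhood of $f_k$ contains initial data of type (i) and of type (iii).
\end{theorem}

Since $W_k\to\infty$, part (i) gives convergence at energies far above the Li--Yau bound. In the other direction, small energy alone does not give convergence, nor even global existence.

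\begin{theorem}\label{thm:time}
Let $k\geq2$ and $\eps>0$. There are properly embedded discs $f_0\in\A_k$ with \eqref{eq:nat} and $\W(f_0)<\eps$ of each of the following two kinds.
\begin{enumerate}[(i)]
\item The flow becomes singular in finite time.
\item The flow exists for all times and has unbounded curvature. Its energy tends to zero exponentially, and in conformal parametrization $f(t)$ converges uniformly to $z\mapsto(0,z^k)$.
\end{enumerate}
\end{theorem}

So the small energy theorem of \cite{KS01} has no analog with a free boundary. A stability result like that of \cite{DRSS} cannot hold in $B^4$ with smallness of the energy in place of closeness to a minimizer.

The proofs rest on the K\"ahler angle $\alpha$ of the disc. In a conformal parametrization, $\W$ equals the energy of a $(k+1)$-equivariant map to the two-sphere with polar angle $\alpha$, up to a boundary term. The disc is recovered from $\alpha$ by solving a \emph{linear} system. This is the equivariant form of the quaternionic description of surfaces in $\R^4$ \cite{BFLPP}. Completing the square gives Wintgen's inequality \cite{Wintgen}, whose equality cases are the twistor holomorphic surfaces \cite{Friedrich,Montiel}. These facts are classical. What is new is their interaction with the free boundary. Orthogonality expresses the boundary value of $\alpha$ through $L$, which gives \eqref{eq:ineq} and a potential well in the sense of Payne--Sattinger \cite{PS}. The same bound, applied to smaller discs, confines the surface to a cone that contains no bubble. The blow-up procedure follows \cite{KS01} with the point selection of \cite{White}. For Theorem~\ref{thm:time}, we use $\alpha$ as a chart that extends across the branched discs.

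\begin{remark}
Theorems~\ref{thm:ineq}--\ref{thm:time} concern equivariant discs in codimension two. We have not been able to decide whether \eqref{eq:ineq} with $k=2$ holds for discs without symmetry, or whether $B^3$ contains a non-minimal free boundary Willmore disc.
\end{remark}

Theorems~\ref{thm:examples} and~\ref{thm:ineq} are proved in Section~\ref{sec:static}, Theorem~\ref{thm:threshold} in Section~\ref{sec:flow}, and Theorem~\ref{thm:time} in Section~\ref{sec:time}.

\section{Free boundary Willmore surfaces with symmetry}\label{sec:static}

Throughout, $k\geq2$ is fixed and $m:=k+1$.

\subsection{The Willmore energy in terms of the K\"ahler angle}

Let $f$ be a smooth immersion of the form \eqref{eq:equiv}, for now without boundary conditions. We call $\gamma=x+iy$ its \emph{profile}. Smoothness gives $x(0)=0$ and $y=O(r^k)$. Hence $x'(0)\ne0$, and we always normalize $x'(0)>0$. Let $\sigma$ be the arclength of $\gamma$ from the center, and write
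\[
\gamma_\sigma=e^{i\phi},\qquad x+iky=\ell e^{i\chi},\qquad\alpha:=\phi-\chi ,
\]
where $\ell>0$ for $r>0$. The angles $\phi,\chi$ are smooth in $r\in[0,1]$ and vanish at $r=0$. The induced metric is $\dd\sigma^2+\ell^2\dd\theta^2$. Define $\rho\in(-\infty,0]$ by $\dd\rho=\dd\sigma/\ell$, with $\rho=0$ on the boundary. Then $z=e^{\rho+i\theta}$ is a smooth conformal coordinate on $D$, and $\alpha,\alpha_\rho=O(e^\rho)$. From now on we regard $\gamma$ and $\alpha$ as functions of $\rho$, and put $r=e^\rho$.

The identity $\gamma_\rho=\ell e^{i\phi}=e^{i\alpha}(x+iky)$ is the linear system
\begin{equation}\label{eq:ode}
x_\rho=x\cos\alpha-ky\sin\alpha,\qquad y_\rho=x\sin\alpha+ky\cos\alpha .
\end{equation}
Conversely, for smooth $\alpha$, a non-zero solution of \eqref{eq:ode} defines a conformal immersion of $D\setminus\{0\}$ with angle $\alpha$. We also note that
\begin{equation}\label{eq:mono}
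(x^2+ky^2)_\rho=2\ell^2\cos\alpha .
\end{equation}
In particular, $f$ is an embedding if $x>0$ and $\cos\alpha>0$ for $r>0$.

\begin{lemma}\label{lem:energy}
Let $\nu$ be the equivariant unit normal given by $ie^{i\phi}$ along the profile. Then $\vec H=H\nu$ with $\ell H=h:=\alpha_\rho+m\sin\alpha$. For every $\rho_1\le0$,
\begin{equation}\label{eq:bog}
\W\big(f|_{\{\rho\le\rho_1\}}\big)=\frac\pi2\int_{-\infty}^{\rho_1}h^2\dd\rho
=2\pi m\big(1-\cos\alpha(\rho_1)\big)+\frac\pi2\int_{-\infty}^{\rho_1}(\alpha_\rho-m\sin\alpha)^2\dd\rho .
\end{equation}
\end{lemma}

\begin{proof}
Since $f(\bar z)=\overline{f(z)}$, every normal field with the symmetries of $f$ is a multiple of $\nu$. This applies to $\vec H$ and to $\nabla\W(f)$. The first variation of the area $2\pi\int\ell\dd\sigma$ gives $H=\phi_\sigma-\partial_\nu\log\ell$. We compute
\[
-\ell\,\partial_\nu\log\ell=\cos\chi\sin\phi-k\sin\chi\cos\phi,\qquad
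\ell\chi_\sigma=k\cos\chi\sin\phi-\sin\chi\cos\phi .
\]
The sum of these is $m\sin\alpha$, so $\ell H=\alpha_\rho+m\sin\alpha$. Now \eqref{eq:bog} follows from $\dd\mu=\ell^2\dd\rho\dd\theta$ and $h^2=(\alpha_\rho-m\sin\alpha)^2+4m\alpha_\rho\sin\alpha$.
\end{proof}

The next lemma lets us vary $\alpha$ freely.

\begin{lemma}\label{lem:vary}
Let $f$ be an equivariant immersion with profile $\gamma$ and angle $\alpha$. Let $\beta$ be smooth and zero near $-\infty$. Let $\gamma_\eps$ solve \eqref{eq:ode} with $\alpha+\eps\beta$ in place of $\alpha$, where $\gamma_\eps(0)$ is smooth in $\eps$ and $\gamma_0=\gamma$. Then, for small $\eps$, the $\gamma_\eps$ are the profiles of a smooth family of equivariant immersions of $D$.
\end{lemma}

\begin{proof}
Near $-\infty$, the curves $\gamma_\eps$ vary smoothly in the two-dimensional solution space of \eqref{eq:ode} for $\alpha$. It suffices to show that each element of this space defines a map $\tilde f$ which is smooth at $z=0$. Set
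\[
J(v_1,v_2)=\cos\alpha\,(iv_1,iv_2)+\sin\alpha\,e^{im\theta}(i\bar v_2,-i\bar v_1).
\]
This is a positively oriented orthogonal complex structure on $\R^4$, and \eqref{eq:ode} says that $\tilde f_\rho+J\tilde f_\theta=0$. Applying this to $f$, we see that $J$ is the unique such structure with $J\partial_1f=\partial_2f$. Hence $J$ is smooth on $D$. Since $\alpha=O(e^\rho)$, solutions of \eqref{eq:ode} are $O(e^\rho)$, so $\tilde f$ is Lipschitz. It solves the elliptic system $\partial_1\tilde f+J\partial_2\tilde f=0$ and is therefore smooth.
\end{proof}

\begin{proposition}\label{prop:twistor}
An equivariant immersion satisfies $\nabla\W(f)=0$ if and only if $\alpha_\rho=m\sin\alpha$. This holds if and only if, for some $a>0$ and $b,c\in\R$,
\begin{equation}\label{eq:twistor}
\gamma=\frac{ar+ibr^k}{1-icr^{m}},\qquad\text{that is,}\qquad
f(z)=\frac{\big((a-bc|z|^{2k})z,\ (b+ac|z|^2)z^k\big)}{1+c^2|z|^{2m}} .
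\end{equation}
In this case $\tan(\alpha/2)=cr^m$.
\end{proposition}

\begin{proof}
Suppose that $\nabla\W(f)=0$. Apply Lemma~\ref{lem:vary} with $\beta\in C_c^\infty((-\infty,0))$ and $\gamma_\eps(0)=\gamma(0)$. The resulting variation vanishes near $\partial D$, so $\int h(\beta_\rho+m\beta\cos\alpha)\dd\rho=0$. Hence $\alpha_{\rho\rho}=m^2\sin\alpha\cos\alpha$, and $u=\alpha_\rho-m\sin\alpha$ solves $u_\rho=-mu\cos\alpha$. As $u\to0$ and $\cos\alpha\to1$ at $-\infty$, we get $u\equiv0$.

Conversely, let $u\equiv0$. By \eqref{eq:bog}, $f$ minimizes $\W$ among the equivariant immersions that agree with it near $\partial D$. Testing with a radial cut-off of the equivariant field $\nabla\W(f)$ gives $\nabla\W(f)=0$.

The solutions of $\alpha_\rho=m\sin\alpha$ that vanish at $-\infty$ are given by $e^{i\alpha}=(1+i\tau)/(1-i\tau)$ with $\tau=cr^m$. The function $w=ar+ibr^k$ satisfies $2w_\rho=mw-(k-1)\bar w$. For $\gamma=w/(1-i\tau)$ we obtain
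\[
2\gamma_\rho=\frac{m(1+i\tau)w}{(1-i\tau)^2}-\frac{(k-1)\bar w}{1-i\tau}=e^{i\alpha}\big(m\gamma-(k-1)\bar\gamma\big)=2e^{i\alpha}(x+iky).
\]
So \eqref{eq:twistor} is the general solution of \eqref{eq:ode}.
\end{proof}

\subsection{Rewriting the free boundary conditions}

Condition \eqref{eq:orth} means that $\gamma=\gamma_\sigma=e^{i\vartheta}$ at $\rho=0$ for some $\vartheta$. Put $\lambda=\ell(0)=L/2\pi$, so that $\lambda^2=\cos^2\vartheta+k^2\sin^2\vartheta$. For a solution of \eqref{eq:ode} with $\gamma(0)=e^{i\vartheta}$, condition \eqref{eq:orth} is equivalent to
\begin{equation}\label{eq:bc1}
\lambda\cos\alpha(0)=\cos^2\vartheta+k\sin^2\vartheta,\qquad\lambda\sin\alpha(0)=-(k-1)\sin\vartheta\cos\vartheta .
\end{equation}
Eliminating $\vartheta$ from the first equation gives
\begin{equation}\label{eq:bc2}
m\cos\alpha(0)=\lambda+\frac k\lambda .
\end{equation}
The field $\nu$ is parallel in the normal bundle along the profile, so \eqref{eq:nat} reads $H_\sigma=H$. As $\ell$ is one-homogeneous in $(x,y)$, we have $\ell_\sigma=\lambda$ on the boundary. Thus \eqref{eq:nat} is equivalent to
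\begin{equation}\label{eq:bc3}
h_\rho(0)=2\lambda h(0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ineq} and Theorem~\ref{thm:examples}(i)]
By \eqref{eq:bog} and \eqref{eq:bc2}, every $f\in\A_k$ satisfies
\begin{equation}\label{eq:deficit}
\W(f)=W_k-\frac{2\pi(\lambda-\sqrt k)^2}{\lambda}+\frac\pi2\int_{-\infty}^0(\alpha_\rho-m\sin\alpha)^2\dd\rho .
\end{equation}
The first two terms add up to $2\pi(\lambda-1)(k-\lambda)/\lambda$, which proves \eqref{eq:ineq}. Equality holds exactly for the discs \eqref{eq:twistor}. For these, $\vartheta$ determines the parameters through $c=\tan(\alpha(0)/2)$ and $a+ib=e^{i\vartheta}(1-ic)$. With $N=\lambda+\cos^2\vartheta+k\sin^2\vartheta$, we find from \eqref{eq:bc1} that
\[
c=-\frac{(k-1)\sin\vartheta\cos\vartheta}{N},\qquad a=\frac{(\lambda+1)\cos\vartheta}{N}.
\]
So we obtain an immersion with $a>0$ precisely if $\cos\vartheta>0$. Up to the sign of $y$, this is one disc for each $\lambda\in[1,k)$.

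By Proposition~\ref{prop:twistor}, every Willmore immersion in $\A_k$ is one of these discs. They satisfy $h=2m\sin\alpha$ and $h_\rho=mh\cos\alpha$. By \eqref{eq:bc2}, condition \eqref{eq:bc3} becomes
\[
\Big(\lambda-\frac k\lambda\Big)\sin\alpha(0)=0 .
\]
If $\sin\alpha(0)=0$, then $\sin\vartheta=0$ and the disc is flat. Otherwise $\lambda=\sqrt k$, and we may take $\sin\vartheta=m^{-1/2}$. This gives $c=-M/P$ and $a=b=\sqrt m/P$, which is $f_k$. Its energy is $W_k$ by \eqref{eq:deficit}.

For $f_k$ we have $x>0$ and $|c|<1$, so $f_k$ is an embedding by \eqref{eq:mono}. Finally, $1-|f_k|^2$ has the sign of $P^2+M^2s^m-m(s+s^k)$ with $s=r^2$. This polynomial vanishes at $s=1$, and its derivative $m(M^2s^k-1-ks^{k-1})$ is negative on $[0,1]$. Hence $|f_k|<1$ in the interior.
\end{proof}

\subsection{A non-minimal annulus in \texorpdfstring{$B^3$}{B3}}

Minimal surfaces of hyperbolic space are Willmore surfaces, by conformal invariance. We look for an example among the spherical catenoids \cite{Mori}. The relation between the Willmore energy and renormalized area \cite{AM} suggests this choice.

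\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
We rotate a curve $\gamma=(x,y)$ with $x>0$ about the $y$-axis. Put $p=1-|\gamma|^2$ and use the conformal coordinates
\[
(x,y)=\frac{(\cos s,\sinh\tau)}{\cosh\tau+\sin s},\qquad s\in[0,\tfrac\pi2),\ \tau\in\R .
\]
The hyperbolic metric of the ball is then $(\dd s^2+\dd\tau^2+\cos^2\!s\dd\theta^2)/\sin^2\!s$, and $\partial_\tau=(1-\frac p2)e_y-y\gamma$. Hyperbolic minimal surfaces of revolution have the Clairaut integral
\begin{equation}\label{eq:clairaut}
c=\frac{4x}{p^2}\langle\partial_\tau,\gamma_\sigma\rangle=\frac{\cos s}{\sin^2s}\,\frac{\dd\tau}{\sqrt{\dd s^2+\dd\tau^2}} .
\end{equation}
For $c>0$, let $w=\cos s/(c\sin^2s)$ and define $s_c$ by $w(s_c)=1$. The solution symmetric in $\tau$ is
\[
\tau=\pm\int_s^{s_c}\frac{\dd s}{\sqrt{w^2-1}} .
\]
The integrand is smooth at $s=0$ and vanishes there. We therefore obtain a properly embedded Willmore annulus which is smooth up to the boundary and satisfies \eqref{eq:orth}. The profile ends at $\tau=\pm\tau_c$, that is, at $(1,\pm\sinh\tau_c)/\cosh\tau_c$.

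Write $\gamma_\sigma=(\cos\phi,\sin\phi)$, $\nu=(-\sin\phi,\cos\phi)$, $u=\langle\gamma,\nu\rangle$ and $v=\langle\gamma,\gamma_\sigma\rangle$. The Euclidean mean curvature is $H=\phi_\sigma+\sin\phi/x$, and hyperbolic minimality means $pH=4u$. At the upper end we have
\[
p=u=0,\qquad v=v_\sigma=1,\qquad p_\sigma=-2,\qquad u_\sigma=-\phi_\sigma,\qquad\gamma=(\cos\phi,\sin\phi).
\]
Differentiating $pH=4u$ there gives $H=2\phi_\sigma=2\tan\phi>0$. In particular, the annulus is not minimal. Using $y=v\sin\phi+u\cos\phi$ and $u^2+v^2=1-p$, we rewrite \eqref{eq:clairaut} as
\[
c=\frac xp\,(2\sin\phi-vH\cos\phi)+\frac{xH^2}4\sin\phi .
\]
L'H\^opital's rule at the upper end yields $c=\frac12H_\sigma\cos^2\phi$. By symmetry, \eqref{eq:nat} holds at both ends if and only if
\begin{equation}\label{eq:ann}
c=\sin\phi\cos\phi=\frac{\sinh\tau_c}{\cosh^2\tau_c}.
\end{equation}
We have $|\partial_s\log w|=\tan s+2\cot s\geq2$. Substituting $w$ for $s$ in the integral shows that $\tau_c$ is continuous in $c$ and $\tau_c\le\pi/4$. Moreover, $\tau_c/c\geq\int_0^{s_c}\sin^2s/\cos s\dd s\to\infty$ as $c\to0$. So the right-hand side of \eqref{eq:ann} exceeds $c$ for small $c$, while it is never larger than $\frac12$. Hence \eqref{eq:ann} has a solution.
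\end{proof}

\section{The threshold for the free boundary Willmore flow}\label{sec:flow}

We measure the regularity of an immersion by the length scale
\[
R(f):=\min\Big\{1,\ \min_{0\le i\le3}\|\nabla^iA\|_{L^\infty}^{-1/(i+1)}\Big\}.
\]
The following is standard parabolic theory; see Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
There are constants $c_0>0$ and $C_i<\infty$, $i\geq0$, with the following property. Let $f_0\in\A_k$ satisfy \eqref{eq:nat}, and let $0<R\le R(f_0)$. Then \eqref{eq:flow} has a solution in $\A_k$ on $[0,c_0R^4]$. It is continuous in $C^4$, smooth for $t>0$ and unique up to reparametrization. For $\frac12c_0R^4\le t\le c_0R^4$ it satisfies $|\nabla^iA|\le C_iR^{-i-1}$ for all $i$.
\end{lemma}

In particular, $R(f(t))\to0$ as $t\to T$ if the maximal time $T$ is finite. Write $(\partial_tf)^\perp=V\nu$. By \eqref{eq:firstvar},
\begin{equation}\label{eq:diss}
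\frac{\dd}{\dd t}\W(f(t))=-\frac12\int_DV^2\dd\mu .
\end{equation}

\subsection{Discs below the threshold}

Define $\alpha_*\in(0,\frac\pi2)$ by $\cos\alpha_*=2\sqrt k/m$, so that $\sin\alpha_*=(k-1)/m$.

\begin{lemma}\label{lem:cone}
Let $f\in\A_k$ with $\W(f)<W_k$. Then $L(f)\neq2\pi\sqrt k$, and the following hold.
\begin{enumerate}[(i)]
\item We have $|\alpha|<\alpha_*$ and $\sigma\cos\alpha_*\le\ell\le k\sigma$ everywhere. The length of the profile lies in $[1,\sqrt k/\cos\alpha_*]$.
\item If $L(f)<2\pi\sqrt k$, then $\sqrt k\,|y|<x$ away from the center.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:deficit}. Since $W_k=2\pi m(1-\cos\alpha_*)$, applying \eqref{eq:bog} for all $\rho_1$ gives $|\alpha|<\alpha_*$. Let $n=\sqrt{x^2+ky^2}\le\ell$. By \eqref{eq:mono}, $n_\sigma=(\ell/n)\cos\alpha\geq\cos\alpha_*$. Together with $\ell\le k|\gamma|\le k\sigma$ and $n\le\sqrt k$ on the boundary, this proves (i).

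For (ii), consider $G=ky^2-x^2$. At a zero of $G$ other than the center, \eqref{eq:ode} gives
\[
G_\rho=4kxy\sin\alpha+2(k^2y^2-x^2)\cos\alpha\geq2kmy^2\sin(\alpha_*-|\alpha|)>0 .
\]
So $G$ is positive beyond any such zero. But $\lambda<\sqrt k$ means that $G<0$ on the boundary. Hence $G<0$ away from the center, and $x>0$ by our normalization.
\end{proof}

\subsection{Convergence or bubbling}

\begin{proposition}\label{prop:alt}
Let $f$ be a maximal solution in $\A_k$ with $\W(f(t))<W_k$ for $t>0$. Then one of the following holds, after reparametrization.
\begin{enumerate}[(a)]
\item $T=\infty$, and $f(t)$ converges smoothly to the flat disc.
\item There are $t_j\to T$ and $R_j\to0$ such that $R_j^{-1}f(t_j)$ converges locally smoothly to a curve $\{(z,bz^k)\mid z\in\C\}$ with $b\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$. We take limits in geodesic polar coordinates about the center, which are uniformly non-degenerate by Lemma~\ref{lem:cone}(i).

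Suppose first that $R(f(t))$ is bounded below on $[t_0,T)$. By Lemma~\ref{lem:local}, $T=\infty$ and all derivatives of $A$ are bounded for large $t$. So are the derivatives of $V$ in space and time, and \eqref{eq:diss} gives $V\to0$ uniformly. The profiles have bounded length. Hence every sequence $t_j\to\infty$ has a subsequence along which $f(t_j)$ converges smoothly to a free boundary Willmore immersion in $\A_k$, with energy less than $W_k$. By Theorem~\ref{thm:ineq}, the limit is the flat disc. This proves (a).

Otherwise, for large $j$ let $t_j>t_0$ be the first time with $R(f(t_j))=R_j:=1/j$. Then $t_j\to T$. Consider the rescaled flows $\tilde f_j(t)=R_j^{-1}f(t_j+R_j^4t)$ for $-c_0\le t\le0$. Applying Lemma~\ref{lem:local} at earlier times shows that all derivatives of their curvature are uniformly bounded. Since $\W(f(t))$ has a limit as $t\to T$, the energy they dissipate tends to zero. As before, $\nabla\W(\tilde f_j(0))\to0$ uniformly.

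Choose a point $p_j$ at which $\tilde f_j(0)$ has $|\nabla^iA|=1$ for some $i\le3$. By the derivative bounds and the invariance of $|A|$ under rotation, $\int|A|^2\dd\sigma\geq\delta>0$ on an arc of the profile of unit length containing $p_j$. Here $\delta$ is independent of $j$. On this arc, $\ell\geq\ell(p_j)-k$. The boundary has geodesic curvature one before rescaling, so Gauss--Bonnet gives
\[
2\pi\delta\,(\ell(p_j)-k)\le\int_D|A|^2\dd\mu=4\W(f(t_j))+2L(f(t_j))-4\pi\le4W_k+4\pi k .
\]
Thus $\ell(p_j)$ is bounded, and so is $\sigma(p_j)$ by Lemma~\ref{lem:cone}(i).

A subsequence of $\tilde f_j(0)$ therefore converges locally smoothly to a complete, non-flat, equivariant Willmore immersion of $\R^2$ with $|\alpha|\le\alpha_*$. Since $\ell\le k\sigma$, its conformal variable $\rho$ ranges over all of $\R$. By Proposition~\ref{prop:twistor}, $\alpha_\rho=m\sin\alpha$. A non-zero solution of this equation with $\alpha(-\infty)=0$ tends to $\pm\pi$, so $\alpha\equiv0$. Then \eqref{eq:twistor} shows that the limit is a curve as in (b). It is not flat, so $b\ne0$.
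\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Part (ii) follows from Theorem~\ref{thm:ineq}. Let $L(f_0)\neq2\pi\sqrt k$. If $\W(f_0)=W_k$, then $f_0$ is not stationary, again by Theorem~\ref{thm:ineq}. So in any case $\W(f(t))<W_k$ for $t>0$. By Lemma~\ref{lem:cone}, $L(f(t))-2\pi\sqrt k$ never changes sign.

If the sign is negative, then every $f(t)$ with $t>0$ is embedded and lies in the cone $\{(v_1,v_2)\mid\sqrt k\,|v_2|\le|v_1|\}$. The curves in Proposition~\ref{prop:alt}(b) leave this cone, so (a) holds. If the sign is positive, then (a) is impossible because the flat disc has $L=2\pi$. This proves (i) and (iii).

For the last claim, take the disc \eqref{eq:twistor} in $\A_k$ with $\lambda$ close to $\sqrt k$. Let $\zeta\in C_c^\infty((-1,0])$ be equal to $1$ near $0$, and let $0<d<1$. Keep $\gamma(0)$ fixed and replace $\alpha$ by
\begin{equation}\label{eq:correct}
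\alpha+K\rho^2\zeta(\rho/d),\qquad2K=2\lambda h(0)-h_\rho(0).
\end{equation}
This preserves \eqref{eq:bc1} and achieves \eqref{eq:bc3}. Here $K=O(|\lambda-\sqrt k|)$, so for fixed $d$ the new discs converge smoothly to $f_k$ as $\lambda\to\sqrt k$. The integral in \eqref{eq:deficit} is $O(K^2d^3)$. If $d$ is fixed and small, the new discs therefore have energy less than $W_k$ for all $\lambda\ne\sqrt k$ near $\sqrt k$.
\end{proof}

\section{Singularities in finite and infinite time}\label{sec:time}

We now study the flow near the branched disc $z\mapsto(0,z^k)$, which has $\alpha\equiv0$ and $\vartheta=\frac\pi2$. Nearby discs are immersed exactly as long as the coefficient $a=x'(0)$ is non-zero. We show that $a$ follows a linear flow to leading order.

\subsection{A chart at the branched disc}

Let $X=H^1((-\infty,0))$, with the scalar product
\[
B(\beta,\tilde\beta)=\int_{-\infty}^0(\beta_\rho+m\beta)(\tilde\beta_\rho+m\tilde\beta)\dd\rho
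\]
and the associated norm $\|\cdot\|$. This is an equivalent norm, since $\|\beta\|^2=m\beta(0)^2+\int(\beta_\rho^2+m^2\beta^2)$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the scalar product and norm of $L^2((-\infty,0))$. Regarded as a function of $\alpha$, the energy satisfies
\begin{equation}\label{eq:quad}
\W(\alpha)=\tfrac\pi2\|\alpha\|^2+O(\|\alpha\|^4),\qquad
D\W(\alpha)\beta=\pi B(\alpha,\beta)+O(\|\alpha\|^3\|\beta\|).
\end{equation}

For small $\alpha\in X$, equation \eqref{eq:bc1} has a unique solution $\vartheta$ near $\frac\pi2$. It is smooth in $\alpha(0)$, with $\cos\vartheta=-\frac k{k-1}\alpha(0)+O(\alpha(0)^2)$. Let $\gamma[\alpha]=e^\rho(p+iq)$ be the solution of \eqref{eq:ode} with $\gamma(0)=e^{i\vartheta}$. Then
\[
p_\rho+(1-\cos\alpha)p+kq\sin\alpha=0,\qquad q_\rho-(k\cos\alpha-1)q-p\sin\alpha=0 .
\]
Let $Y=\{p\mid p_\rho\in L^1\}\times H^1$, where the first factor has the norm $|p(0)|+\|p_\rho\|_{L^1}$. The left-hand sides, together with $(p,q)(0)$, define a bounded linear map $Y\to L^1\times L^2\times\R^2$. This map depends smoothly on $\alpha\in X$. It is an isomorphism for $\alpha=0$ because $k>1$. Hence $\alpha\mapsto(p,q)\in Y$ is smooth near $0$, and
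\begin{equation}\label{eq:chart}
\begin{gathered}
p=\Pi\alpha+O(\|\alpha\|^2),\qquad q=e^{(k-1)\rho}+O(\|\alpha\|^2),\\
\text{where}\quad(\Pi\beta)(\rho)=-\frac k{k-1}\beta(0)+k\int_\rho^0e^{(k-1)\rho'}\beta(\rho')\dd\rho' .
\end{gathered}
\end{equation}
In particular, these expansions are uniform in $\rho$. Set $a(\alpha)=p(-\infty)$ and $a_0(\beta)=(\Pi\beta)(-\infty)$. Then $a_0$ is a bounded linear functional, and $a(\alpha)=a_0(\alpha)+O(\|\alpha\|^2)$. If $\gamma[\alpha]$ is the profile of a disc in $\A_k$, then $a(\alpha)=x'(0)>0$.

Let $\delta x+i\delta y$ be the derivative of $\gamma[\alpha]$ in the direction $\beta$. Its normal component, multiplied by $\ell$, is
\[
\omega(\alpha)\beta:=x_\rho\,\delta y-y_\rho\,\delta x .
\]
The bounded operators $\omega(\alpha)\colon X\to L^2$ depend smoothly on $\alpha$, and $\omega_0\beta:=\omega(0)\beta=-ke^{m\rho}\,\Pi\beta$.

\subsection{The linearized flow}

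To $\beta\in X$ we associate $\xi=e^\rho\,\Pi\beta$, viewed as a function of $s=e^{k\rho}\in(0,1]$. Then
\[
\beta=\frac{\xi}{ks}-\xi',\qquad\xi'(1)=\xi(1),\qquad a_0(\beta)=\lim_{s\to0}s^{-1/k}\xi ,
\]
and both $\xi$ and $s\xi'$ are $O(s^{1/k})$. With $\LL\xi=\xi''+\xi'/s-\xi/(ks)^2$ we find $\beta_\rho+m\beta=-ks\LL\xi$. Therefore
\begin{equation}\label{eq:forms}
B(\beta,\tilde\beta)=k\int_0^1\LL\xi\,\LL\tilde\xi\;s\dd s,\qquad
\langle\omega_0\beta,\omega_0\tilde\beta\rangle=k\int_0^1\xi\tilde\xi\;s\dd s .
\end{equation}

Let $\kappa_1<\kappa_2<\dots$ be the eigenvalues of $-\LL$ with the Robin condition $\xi'(1)=\xi(1)$. The associated quadratic form is $\int_0^1(\xi'^2+\xi^2/(ks)^2)s\dd s-\xi(1)^2$. The eigenfunctions $\xi_j$ are the Bessel functions of a Dini expansion and form an orthogonal basis of $L^2(s\dd s)$ \cite[Chapter~XVIII]{Watson}. Each is $s^{1/k}$ times an entire function of $s^2$, which we take to be positive at $s=0$. The first one is positive on $(0,1]$.

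Testing with $s^{1/k}$ shows that $\kappa_1<0$. The estimate $\xi(1)^2=\int_0^1(s^2\xi^2)'\dd s\le\int_0^1(3\xi^2+\xi'^2)s\dd s$ gives $\kappa_1\geq-3$. Moreover, $\kappa_2$ is at least the first Dirichlet eigenvalue of the unit disc, so $\kappa_2>5$. Hence the numbers $\mu_j:=\kappa_j^2$ satisfy $0<\mu_1<\mu_2<\dots$.

Let $\beta_j\in X$ correspond to $\xi_j$, scaled so that $\|\beta_j\|=1$. By \eqref{eq:forms} and Green's formula,
\begin{equation}\label{eq:eigen}
B(\beta_j,\beta)=\mu_j\langle\omega_0\beta_j,\omega_0\beta\rangle\quad\text{for all }\beta\in X,\qquad a_0(\beta_j)>0 .
\end{equation}
Thus $(\beta_j)$ is an orthonormal basis of $X$. We define
\[
S(t)\beta=\sum_je^{-\mu_jt}B(\beta,\beta_j)\beta_j,\qquad\beta^\perp=\beta-B(\beta,\beta_1)\beta_1 .
\]

Consider a maximal solution in $\A_k$ whose initial profile is $\gamma[\alpha^0]$, with $\eps=\|\alpha^0\|$ small. Let $\alpha^t$ be its angle at time $t$. By \eqref{eq:bog} and \eqref{eq:diss}, $\alpha^t$ stays uniformly small and $\|\alpha^t\|\le2\eps$. By continuity of $\vartheta$, the profile at time $t$ is $\gamma[\alpha^t]$. Put $c_j(t)=B(\alpha^t,\beta_j)$.

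\begin{lemma}\label{lem:linear}
As $\eps\to0$, the following hold uniformly over all such solutions and all $t\in[0,1]\cap[0,T)$.
\begin{enumerate}[(i)]
\item $c_j(t)=e^{-\mu_jt}c_j(0)+o(\eps)$ for each fixed $j$.
\item $a(\alpha^t)=a_0(S(t)\alpha^0)+o(\eps)$.
\item $\|\alpha^t\|^2\le e^{-2\mu_1t}c_1(0)^2+e^{-2\mu_2t}\|(\alpha^0)^\perp\|^2+o(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\ell V$. Then \eqref{eq:diss} reads $\frac{\dd}{\dd t}\W=-\pi|v|_2^2$, so $\int_0^T|v|_2^2\dd t\le C\eps^2$. Let $\beta$ be smooth and zero near $-\infty$. By Lemma~\ref{lem:vary}, the profiles $\gamma[\alpha^t+\eps'\beta]$ define a variation in $\A_k$ with parameter $\eps'$. Hence \eqref{eq:firstvar} and \eqref{eq:nat} give $D\W(\alpha^t)\beta=-\pi\langle v,\omega(\alpha^t)\beta\rangle$. By density and \eqref{eq:quad},
\begin{equation}\label{eq:weak}
B(\alpha^t,\beta)=-\langle v,\omega_0\beta\rangle+O\big((\eps^3+\eps|v|_2)\|\beta\|\big)\qquad\text{for all }\beta\in X .
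\end{equation}

To relate $v$ to the motion of $\alpha^t$, fix $\Phi\in C_c^\infty((0,1))$ and put $\Psi(\rho)=\Phi(e^{k\rho})$. For small $\eps$, the function $\Phi(y)$ vanishes near both ends of the profile. So the line integral $I=\int_\gamma x\,\Phi(y)\dd y$ satisfies $\frac{\dd}{\dd t}I=-\langle v,\Phi(y)\rangle$. By \eqref{eq:chart}, $I=-\langle\omega_0\alpha^t,\Psi\rangle+O(\eps^2)$ and $|\Phi(y)-\Psi|_2=O(\eps)$, with constants depending on $\Phi$. Consequently,
\[
\langle\omega_0(\alpha^t-\alpha^0),\Psi\rangle=\int_0^t\langle v,\Psi\rangle\dd t'+o(\eps).
\]
Both main terms are bounded by $C\eps|\Psi|_2$. By density, the identity therefore holds for every fixed $\Psi\in L^2$. Choose $\Psi=\omega_0\beta_j$ and use \eqref{eq:eigen} and \eqref{eq:weak}. This gives
\[
c_j(t)-c_j(0)=-\mu_j\int_0^tc_j\dd t'+o(\eps),
\]
and (i) follows by Gronwall's lemma. Part (ii) follows from (i), because $\sum_ja_0(\beta_j)^2<\infty$ and $\|\alpha^t\|\le2\eps$.

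For (iii), insert $\beta=\mu_1c_1\beta_1+\mu_2(\alpha^t)^\perp$ into \eqref{eq:weak}, and set $Q=\mu_1c_1^2+\mu_2\|(\alpha^t)^\perp\|^2$. Then $B(\alpha^t,\beta)=Q$ and $|\omega_0\beta|_2^2\le Q$. Hence
\[
|v|_2^2\geq2|v|_2\sqrt Q-Q\geq Q-C\eps^2(\eps^2+|v|_2).
\]
For $E=\frac2\pi\W=\|\alpha^t\|^2+O(\eps^4)$ we obtain
\[
E'\le-2\mu_2E+2(\mu_2-\mu_1)c_1^2+e,\qquad\text{where }\int|e|\dd t=O(\eps^3).
\]
Integrating this inequality and using (i) proves (iii).
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\delta>0$, and let $\eps$ be sufficiently small depending on $\delta$. If $a(\alpha^t)\geq\delta\eps$ for all $t\in[0,1]\cap[0,T)$, then $T>1$.
\end{lemma}

\begin{proof}
By \eqref{eq:chart}, $|p(\rho)-a(\alpha^t)|\le C\eps e^{(k-1)\rho}+C\eps^2$. So there is $\rho_0=\rho_0(\delta)$ such that $p\geq\delta\eps/2$ for $\rho\le\rho_0$. Also $|q|\le2$ everywhere, and $y\geq\frac12e^{k\rho_0}$ for $\rho\ge\rho_0$. In a fixed neighborhood of the origin, the profiles thus lie in the fixed cone $\delta\eps|y|\le4x$. If $T\le1$, this contradicts Proposition~\ref{prop:alt}(b).
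\end{proof}

\subsection{Proof of Theorem~\ref{thm:time}}

We first construct initial data. Let $\beta\in X$ with $\inf\Pi\beta>0$, and let $\eps$ be small. Approximate $\eps\beta$ in $X$ by a smooth function that vanishes near $-\infty$. Then correct it as in \eqref{eq:correct}; the correction tends to zero in $X$ as $d\to0$. We obtain a smooth $\alpha^0$ which vanishes near $-\infty$ and satisfies \eqref{eq:bc3} and
\begin{equation}\label{eq:data}
\|\alpha^0-\eps\beta\|\le\eps^2 .
\end{equation}
By \eqref{eq:chart}, the profile $\gamma[\alpha^0]$ has $x>0$. Near the center it equals $ar+ibr^k$ with $a>0$. So it defines an embedded disc $f_0\in\A_k$ with \eqref{eq:nat} and $\W(f_0)=O(\eps^2)$. Since $\alpha^0$ is small, \eqref{eq:ode} shows that $|\gamma|$ is increasing. Hence the disc is properly embedded in $B^4$.

\begin{proof}[Proof of (i)]
Let $\xi_*\geq0$ be smooth on $(0,1]$, equal to $s^{4+1/k}$ near $0$ and zero near $1$. Near $0$ we have $\LL^2\xi_*=C_*s^{1/k}$ with $C_*>0$. Let $\beta_*,\beta_{**}\in X$ correspond to $\xi_*$ and $\LL^2\xi_*$. Then $a_0(\beta_*)=0$ and $a_0(\beta_{**})=C_*$. Green's formula gives $B(\beta_{**},\beta_j)=\mu_jB(\beta_*,\beta_j)$, so $\frac{\dd}{\dd t}S(t)\beta_*=-S(t)\beta_{**}$. It follows that $a_0(S(t_*)\beta_*)<0$ for some $t_*\in(0,1)$.

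Put $\beta=\beta_*+\delta\beta_1$, with $\delta>0$ so small that $a_0(S(t_*)\beta)<0$. Since $\xi_*\geq0$ and $s^{-1/k}\xi_1$ is positive on $[0,1]$, we have $\inf\Pi\beta>0$. Start the flow at the disc given by \eqref{eq:data}. If $T>t_*$, then Lemma~\ref{lem:linear}(ii) gives $a(\alpha^{t_*})<0$ for small $\eps$. But $a(\alpha^t)$ is continuous, is positive at $t=0$, and cannot vanish while $f(t)$ is an immersion. Hence $T\le t_*$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $\delta\in(0,1)$ with $2\delta\|a_0\|\le a_0(\beta_1)$, and let
\[
\mathcal K=\{\alpha\in X\mid\|\alpha^\perp\|\le\delta B(\alpha,\beta_1)\}.
\]
Consider any solution with $\alpha^0\in\mathcal K$ and $\eps=\|\alpha^0\|$ small. Then $c_1(0)\geq\eps/\sqrt2$, and
\[
a_0(S(t)\alpha^0)\geq\tfrac12e^{-\mu_1}a_0(\beta_1)c_1(0)\qquad\text{for }0\le t\le1 .
\]
By Lemma~\ref{lem:linear}(ii) and Lemma~\ref{lem:criterion}, $T>1$. Parts (i) and (iii) of Lemma~\ref{lem:linear} give
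\[
c_1(1)=e^{-\mu_1}c_1(0)+o(\eps),\qquad\|(\alpha^1)^\perp\|^2\le e^{-2\mu_2}\delta^2c_1(0)^2+o(\eps^2).
\]
Since $\mu_1<\mu_2$, we conclude that $\alpha^1\in\mathcal K$ and $\|\alpha^1\|\le e^{-\mu_1/2}\eps$. This holds whenever $\eps$ is below a constant depending only on $k$.

Now start at the disc given by \eqref{eq:data} with $\beta=\beta_1$, and iterate. The flow exists for all times, and $\alpha^t\to0$ exponentially in $X$. By \eqref{eq:quad} and \eqref{eq:chart}, the energy decays exponentially and $f(t)$ converges uniformly to $(0,z^k)$. Finally, $L(f_0)$ is close to $2\pi k$, so the curvature is unbounded by Theorem~\ref{thm:threshold}(iii).
\end{proof}

\appendix

\section{Local existence}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We use generalized Gaussian coordinates, as in \cite[Section~4.1]{DRSS}. Rescale by $1/R$. The supporting sphere then has radius at least one. In coordinates that flatten the sphere, $f_0$ is locally a graph over a disc or half-disc of fixed radius, with uniformly bounded $C^5$-norm.

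Fix an $O(4)$-invariant conformal metric on $\R^4$ which is cylindrical near the sphere, so that the sphere is totally geodesic. By mollification there is an equivariant immersion $\bar f$ that meets the sphere orthogonally and has uniform bounds on all derivatives. We may choose it such that $f_0=\exp_{\bar f}w_0$ up to reparametrization, with a normal field $w_0$ that is small in $C^1$ and bounded in $C^5$.

For $f=\exp_{\bar f}w$, the boundary lies on the sphere automatically. Problem \eqref{eq:flow} becomes
\[
\partial_tw+g^{ij}g^{ln}\nabla^4_{ijln}w=F(\cdot,w,\nabla w,\nabla^2w,\nabla^3w),
\]
with two boundary conditions whose principal parts are $\nabla_\eta w$ and $\eta^ig^{ln}\nabla^3_{iln}w$. The principal parts are scalar. They are those of $\partial_t+\Delta^2$ with boundary operators $\partial_\eta$ and $\partial_\eta\Delta$, so the complementing condition holds. The compatibility conditions at $t=0$ are \eqref{eq:orth} and \eqref{eq:nat}.

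The linear theory of Solonnikov \cite{Sol} and the contraction principle give a unique solution in the parabolic H\"older space $C^{1+\frac18,4+\frac12}$ on an interval $[0,c_0]$. The Schauder estimates are local, so $c_0$ and the bound on the solution depend only on the local bounds above. The higher Schauder estimates, applied with a cut-off in time, give smoothness for $t>0$ and bounds on all derivatives on $[c_0/2,c_0]$. By uniqueness, the solution inherits the symmetries of $f_0$. Scaling back proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R.~Alessandroni and E.~Kuwert. Local solutions to a free boundary problem for the Willmore functional. \emph{Calc. Var. Partial Differential Equations} 55, 2016.

\bibitem{AM} S.~Alexakis and R.~Mazzeo. Renormalized area and properly embedded minimal surfaces in hyperbolic 3-manifolds. \emph{Comm. Math. Phys.} 297, 2010.

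\bibitem{Blatt} S.~Blatt. A singular example for the Willmore flow. \emph{Analysis (Munich)} 29, 2009.

\bibitem{BS} S.~Blatt and M.~Schlierf. A new localization approach for Willmore flows: Asymptotic analysis for the Dirichlet problem. arXiv:2610.26602, 2026.

\bibitem{BFLPP} F.~Burstall, D.~Ferus, K.~Leschke, F.~Pedit, and U.~Pinkall. \emph{Conformal geometry of surfaces in $S^4$ and quaternions}. Lecture Notes in Mathematics 1772, Springer, 2002.

\bibitem{CG} O.~Chodosh and M.~Gianocca. Preprint, 2026; see the account in \cite{PZ}.

\bibitem{DMSS} A.~Dall'Acqua, M.~M\"uller, R.~Sch\"atzle, and A.~Spener. The Willmore flow of tori of revolution. \emph{Anal. PDE} 17, 2024.

\bibitem{DRSS} A.~Dall'Acqua, F.~Rupp, R.~Sch\"atzle, and M.~Schlierf. Stability of the free boundary Willmore problem. arXiv:2601.18388, 2026.

\bibitem{FS} A.~Fraser and R.~Schoen. Uniqueness theorems for free boundary minimal disks in space forms. \emph{Int. Math. Res. Not.}, 2015.

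\bibitem{Friedrich} T.~Friedrich. On surfaces in four-spaces. \emph{Ann. Global Anal. Geom.} 2, 1984.

\bibitem{KS01} E.~Kuwert and R.~Sch\"atzle. The Willmore flow with small initial energy. \emph{J. Differential Geom.} 57, 2001.

\bibitem{KS04} E.~Kuwert and R.~Sch\"atzle. Removability of point singularities of Willmore surfaces. \emph{Ann. of Math.} 160, 2004.

\bibitem{Metsch} J.-H.~Metsch. On the area-preserving Willmore flow of small bubbles sliding on a domain's boundary. Preprint, 2022.

\bibitem{Montiel} S.~Montiel. Willmore two-spheres in the four-sphere. \emph{Trans. Amer. Math. Soc.} 352, 2000.

\bibitem{Mori} H.~Mori. Minimal surfaces of revolution in $H^3$ and their global stability. \emph{Indiana Univ. Math. J.} 30, 1981.

\bibitem{Nitsche} J.~C.~C.~Nitsche. Stationary partitioning of convex bodies. \emph{Arch. Rational Mech. Anal.} 89, 1985.

\bibitem{PZ} D.~Parise and J.~J.~Zhu. Uniqueness of free boundary minimal annuli. arXiv:2609.17512, 2026.

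\bibitem{PS} L.~E.~Payne and D.~H.~Sattinger. Saddle points and instability of nonlinear hyperbolic equations. \emph{Israel J. Math.} 22, 1975.

\bibitem{Schlierf} M.~Schlierf. On the convergence of the Willmore flow with Dirichlet boundary conditions. \emph{Nonlinear Anal.} 241, 2024.

\bibitem{Sol} V.~A.~Solonnikov. On boundary value problems for linear parabolic systems of differential equations of general form. \emph{Trudy Mat. Inst. Steklov.} 83, 1965.

\bibitem{Watson} G.~N.~Watson. \emph{A treatise on the theory of Bessel functions}. Second edition, Cambridge University Press, 1944.

\bibitem{White} B.~White. A local regularity theorem for mean curvature flow. \emph{Ann. of Math.} 161, 2005.

\bibitem{Wintgen} P.~Wintgen. Sur l'in\'egalit\'e de Chen--Willmore. \emph{C. R. Acad. Sci. Paris} 288, 1979.

\end{thebibliography}

\end{document}
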